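\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ds}{\mathcal D}
\newcommand{\Bb}{\mathcal B}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Coro}[Th]{Corollary}
\newtheorem{Def}[Th]{Definition}
\numberwithin{equation}{section}

\title{On the Modulus of Continuity of the Solution Map\\ of the Incompressible Euler Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The time $T$ solution map of the incompressible Euler equation in $H^s(\R^n)$, $s>n/2+1$, is known to be nowhere locally uniformly continuous and nowhere Fr\'echet differentiable. We determine its modulus of continuity at every initial value $v$, up to locally uniform constants. It equals $\delta+K(v,\delta)$, where $K$ is the $K$-functional between $H^s$ and the uniformly local space $H^{s+1}_\ul$. The map is Gateaux differentiable at $v$ exactly when $v\in H^{s+1}_\ul$. We also show that the best H\"older exponent of the map from $H^s$ to $H^{s-\alpha}$, $0<\alpha<1$, is $\alpha$ near every initial value. For integer $s$ we prove this statement, and the two known ones, on every compact oriented Riemannian manifold with or without boundary. This includes three-dimensional bounded domains, a case left open by Inci and Li.
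\end{abstract}

\section{Introduction}

The velocity $u$ and the pressure $p$ of an ideal fluid of constant density in a domain $M$ of dimension $n\ge2$ satisfy
\begin{equation}\label{E}
 \partial_tu+\nabla_uu=-\nabla p,\qquad \dv u=0,\qquad u(0)=v .
\end{equation}
Here $M$ is either $\R^n$, in which case $\nabla_u=u\cdot\nabla$, or a smooth compact connected oriented Riemannian manifold, possibly with smooth boundary. We write $\|\cdot\|_\rho$ for the norm of $H^\rho(M)$. The space $H^s_\sigma$ consists of the divergence-free $H^s$ vector fields tangent to the boundary, and $B_R(u_0)$ denotes an open ball in it. Throughout, $s>n/2+1$. On $\R^n$ the number $s$ is real. For compact $M$ we take $s$ to be an integer; this is used only to quote the facts listed in Section \ref{sec_setting}.

Problem \eqref{E} is locally well-posed in $H^s_\sigma$ \cite{EM,Kato}. For $T>0$ let $U_T\subseteq H^s_\sigma$ be the open set of initial values whose lifespan exceeds $T$. The solution map
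\[
 E_T:U_T\to H^s_\sigma,\qquad v\mapsto u(T;v)
\]
is continuous. Inci showed that its continuity is poor everywhere.

\begin{Th}[\cite{thesis}, Theorems 1.2 and 1.4]\label{th_inci}
For $M=\R^n$ the map $E_T$ is uniformly continuous on no nonempty open set and Fr\'echet differentiable at no point.
\end{Th}

Theorem \ref{th_inci} does not tell how far $E_T(v+h)$ can be from $E_T(v)$ for a given $v$. For instance, it does not decide whether a Lipschitz bound holds at $v$, or whether directional derivatives exist there. Our main result answers these questions for every $v$.

Fix $\chi\in C_c^\infty(\R^n)$ whose translates $\chi_j=\chi(\cdot-j)$, $j\in\Z^n$, sum to $1$. The uniformly local Sobolev space $H^\rho_\ul$ is defined by the norm $\|f\|_{\rho,\ul}=\sup_j\|\chi_jf\|_\rho$.

\begin{Def}
For $v\in U_T$, $r\le s$ and small $\delta>0$, the modulus of continuity of $E_T$ at $v$ is
\[
 \omega_r(v,\delta)=\sup\big\{\|E_T(v+h)-E_T(v)\|_r\;\big|\;h\in H^s_\sigma,\ \|h\|_s\le\delta\big\}.
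\]
For $\rho\ge0$ and $f\in H^\rho(\R^n)$, scalar, vector or matrix valued, we put
\[
 K_\rho(f,\delta)=\inf\big\{\|f-g\|_\rho+\delta\|g\|_{\rho+1,\ul}\;\big|\;g\in H^\rho\cap H^{\rho+1}_\ul\big\}.
\]
\end{Def}

\begin{Th}\label{th_modulus}
Let $M=\R^n$, $n\ge2$, $s>n/2+1$, $T>0$ and $s-1\le r\le s$. For every $u_0\in U_T$ there are $R,\delta_0,C>0$ such that
\[
 C^{-1}\big(\delta+K_r(v,\delta)\big)\le\omega_r(v,\delta)\le C\big(\delta+K_r(v,\delta)\big)
\]
for all $v\in B_R(u_0)$ and $0<\delta\le\delta_0$.
\end{Th}

No smallness of $T$ or $u_0$ is assumed. The supremum of $K_s(\cdot,\delta)$ over any ball of radius $R$ is at least $cR$, with $c>0$ independent of $\delta$; see \eqref{bumpK}. Theorem \ref{th_inci} is therefore what remains of the case $r=s$ after taking the supremum in $v$ and letting $\delta\to0$. Keeping $v$ fixed leads to the next two results.

\begin{Th}\label{th_gateaux}
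In the setting of Theorem \ref{th_modulus}, the following are equivalent for $v\in U_T$.
\begin{itemize}
\item[(a)] $v\in H^{r+1}_\ul$.
\item[(b)] $\omega_r(v,\delta)=O(\delta)$ as $\delta\to0$.
\item[(c)] $E_T:U_T\to H^r$ is Gateaux differentiable at $v$, with a bounded linear derivative.
\item[(d)] $\liminf_{\eps\to0}|\eps|^{-1}\|E_T(v+\eps h)-E_T(v)\|_r<\infty$ for every $h\in H^s_\sigma$.
\end{itemize}
\end{Th}

\begin{Coro}\label{coro_holder}
Let $M=\R^n$.
\begin{itemize}
\item[(i)] Let $0<\beta<1$ and let $v\in U_T$ have compact support. Then $\omega_s(v,\delta)=O(\delta^\beta)$ if and only if $v$ belongs to the Besov space $B^{s+\beta}_{2,\infty}$.
\item[(ii)] Let $\varpi$ be any positive function with $\varpi(\delta)\to0$ as $\delta\to0$. The set of $v\in U_T$ with $\omega_s(v,\delta)=O(\varpi(\delta))$ is meagre.
\end{itemize}
\end{Coro}

Our last theorem concerns the uniform modulus of continuity on small balls,
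\[
 \Lambda_\alpha(R,\delta)=\sup\big\{\|E_T(v)-E_T(v')\|_{s-\alpha}\;\big|\;v,v'\in B_R(u_0),\ \|v-v'\|_s\le\delta\big\}.
\]
It covers compact $M$ as well.

\begin{Th}\label{th_local}
Let $M$ be $\R^n$ or a compact manifold as above, $T>0$ and $0\le\alpha<1$. For every $u_0\in U_T$ there are $R_*,C>0$ such that for $0<R\le R_*$
\[
 C^{-1}R\le\liminf_{\delta\to0}\frac{\Lambda_\alpha(R,\delta)}{\delta^\alpha}\le\limsup_{\delta\to0}\frac{\Lambda_\alpha(R,\delta)}{\delta^\alpha}\le CR .
\]
\end{Th}

\begin{Coro}\label{coro_local}
For every such $M$, the map $E_T:U_T\to H^s_\sigma$ is nowhere locally uniformly continuous and nowhere Fr\'echet differentiable. For $0<\alpha<1$, the map $E_T:U_T\to H^{s-\alpha}$ is locally H\"older continuous with exponent $\alpha$, and on no nonempty open set is it H\"older continuous with a larger exponent.
\end{Coro}

Let us describe the method. The Lagrangian flow depends smoothly on the initial value. So, up to an error $O(\|h\|_s)$, a perturbation $h$ only composes $z=E_T(v)$ with a diffeomorphism $\theta$ close to the identity. We show that on $\R^n$ one can move every unit cube in every direction by a suitable $h$. Averaging $dz\circ\theta$ over independent perturbations, one for each cube, then smooths $dz$ at a scale that can be prescribed cube by cube. A convexity argument over these scales produces the $K$-functional of $z$, and the transport of vorticity shows that it is comparable to that of $v$. For Theorem \ref{th_local} it is enough to move a single particle, which is achieved by the perturbation $h=u_0$. A small bump is then inserted at the \emph{final} time, and the equation is solved backwards.

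\medskip\noindent
\emph{Related work:} Himonas and Misio{\l}ek \cite{HM} proved that the solution map is not uniformly continuous on bounded sets. Theorem \ref{th_inci} is from \cite{thesis}; see also \cite{Inci}. From these two works of Inci we take the idea of playing the smooth exponential map against the rough composition map, the separation of supports in Section \ref{sec_local}, and the deduction of non-differentiability from a lower bound linear in $R$.

Bourgain and Li \cite{BL} proved nowhere uniform continuity in $H^s(\R^n)$ for all $s\ge0$ by means of localized Galilean boosts. Lemma \ref{lemma_boost} below is a Lagrangian version of their idea. We do not consider the range $s\le n/2+1$. Misio{\l}ek, Vu and Yoneda \cite{MVY} recently obtained nowhere uniform continuity for the generalized SQG equations on $\R^2$. Inci and Li \cite{IL} proved the analog of Theorem \ref{th_inci} on two-dimensional bounded domains, written out for the torus, and stated the three-dimensional case as open. Corollary \ref{coro_local} settles it, without using any symmetry of $M$.

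Upper bounds for the modulus of continuity in terms of the high frequencies of the data go back to Bona and Smith \cite{BS}; see \cite{ABITZ} for a general version. The positive H\"older statement in Corollary \ref{coro_local} is standard. Said \cite{Said} showed, for a class of quasilinear transport equations, that $C^1$ dependence on bounded sets requires the loss of a full derivative. Comparing moduli of smoothness with $K$-functionals by averaging is classical \cite{JS}. To our knowledge, a matching lower bound at each initial value, the role of $H^{s+1}_\ul$, and the sharp exponent in every open set have not appeared before.

\medskip\noindent
\emph{Outline:} Section \ref{sec_setting} collects the known results that we use. Section \ref{sec_lagr} reduces the problem to the composition map and proves a two-sided estimate for it. The theorems are proved in Section \ref{sec_appl}. Appendix \ref{app} contains the properties of $K_\rho$ that we need.

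\section{Functional setting}\label{sec_setting}

\subsection{Diffeomorphism groups}

A compact $M$ is embedded isometrically in some $\R^\ell$. Vector fields on $M$ and maps $M\to M$ are then $\R^\ell$-valued functions, so they can be subtracted and composed on the right with diffeomorphisms. For $M=\R^n$ we take $\ell=n$. The derivative of a function $f$ along a vector field $y$ is written $df\cdot y$.

Let $\Ds^s$ be the group of orientation preserving $C^1$-diffeomorphisms $\varphi$ of $M$ with $\varphi-\id\in H^s$, and let $\Ds^s_\mu$ be its volume-preserving subgroup. We use the following facts \cite{EM,IKT,Taylor}.

\begin{itemize}
\item[(F1)] The spaces $H^\rho$, $\rho\ge0$, form an interpolation scale, and $H^s\hookrightarrow C^1$. If $\rho'>n/2$ and $0\le\rho\le\rho'$, then $\|fg\|_\rho\le C\|f\|_\rho\|g\|_{\rho'}$. Moreover $\|fg\|_s\le C(\|f\|_s\|g\|_{L^\infty}+\|f\|_{L^\infty}\|g\|_s)$.
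\item[(F2)] $\Ds^s_\mu$ is a topological group, and $(f,\varphi)\mapsto f\circ\varphi$ is continuous from $H^s\times\Ds^s_\mu$ to $H^s$. On $\R^n$ this map is $C^k$ from $H^{s+k}\times\Ds^s$ to $H^s$ for every integer $k\ge0$.
\end{itemize}

By (F2) and linearity, the norm of $f\mapsto f\circ\varphi$ on $H^s$ is locally bounded in $\varphi\in\Ds^s_\mu$. On $L^2$ this operator is an isometry. Interpolation and density extend the local boundedness and the joint continuity to $H^\rho$ for $0\le\rho\le s$.

\subsection{Well-posedness}\label{sec_wp}

If $u$ is a solution, so is $\lambda u(\lambda t)$. Hence $E_T(v)=T^{-1}E_1(Tv)$. As $K_r(Tv,T\delta)$ is comparable to $K_r(v,\delta)$, it suffices to prove all results for $T=1$. We write $E=E_1$ and $U=U_1$. Since $-u(1-t)$ is also a solution,
\begin{equation}\label{reverse}
 -E(v)\in U\quad\text{and}\quad E(-E(v))=-v\qquad\text{for all }v\in U .
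\end{equation}

Let $\varphi(t;v)$ be the flow of $u(t;v)$. The next fact is due to Ebin and Marsden \cite{EM} for compact $M$ and to Inci \cite[Theorem 1.5 and Section 4.1]{thesis} for $\R^n$.
\begin{itemize}
\item[(F3)] $\varphi(t;v)\in\Ds^s_\mu$, and $(t,v)\mapsto\varphi(t;v)-\id$ is $C^\infty$ from $[0,1]\times U$ to $H^s$.
\end{itemize}
For $M=\R^n$ we also use the following \cite[Theorem 1.5, Section 2.3 and Proposition 4.1]{thesis}. Dots denote time derivatives.
\begin{itemize}
\item[(F4)] There is a continuous quadratic map $B:H^s(\R^n;\R^n)\to H^{s+1}(\R^n)$ with $\Delta B(w)=\tr(dw\,dw)$ for $w\in H^s_\sigma$. The map $\Gamma(\varphi,w)=(\nabla B(w\circ\varphi^{-1}))\circ\varphi$ is smooth from $\Ds^s\times H^s$ to $H^s$, and the flows satisfy $\ddot\varphi=\Gamma(\varphi,\dot\varphi)$.
\item[(F5)] The vorticity $\Omega(u)=du-du^\top$ satisfies $d\varphi^\top\,(\Omega(u(t))\circ\varphi)\,d\varphi=\Omega(v)$, where $\varphi=\varphi(t;v)$.
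\end{itemize}

Fix $u_0\in U$. By continuity and the compactness of $[0,1]$, there is a ball $\Bb=B_{R_0}(u_0)\subseteq U$, with $R_0\le1/2$, such that the following are bounded uniformly for $v\in\Bb$ and $0\le t\le1$:
\begin{itemize}
\item $\|u(t;v)\|_s$ and $\|\varphi(t;v)^{\pm1}-\id\|_s$;
\item the first two differentials of $v\mapsto(\varphi(t;v),\dot\varphi(t;v))$;
\item the norms of $f\mapsto f\circ\varphi(t;v)^{\pm1}$ on $H^\rho$ for $0\le\rho\le s$;
\item if $M=\R^n$, the differential of $\Gamma$ at $(\varphi(t;v),\dot\varphi(t;v))$.
\end{itemize}
Let $\Bb'$ be a ball with the same properties centered at $-E(u_0)$. From now on, constants $C,c>0$ may depend on $M,s,r,\Bb,\Bb'$ and on fixed auxiliary functions. They do not depend on $v$, $h$, $j$, $\delta$ or $R$.

\begin{Lemma}\label{lemma_L2}
For $v,v'\in\Bb$ and $0\le t\le1$,
\[
 c\|v-v'\|_0\le\|u(t;v)-u(t;v')\|_0\le C\|v-v'\|_0,\qquad \|\varphi(t;v)-\varphi(t;v')\|_0\le C\|v-v'\|_0 .
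\]
\end{Lemma}

\begin{proof}
The difference $w=u-u'$ of the solutions satisfies $\partial_tw+\nabla_{u'}w+\nabla_wu=-\nabla(p-p')$. Thus $|\frac{d}{dt}\|w\|_0^2|\le C\|w\|_0^2$, which gives the first claim. The flows preserve volume and $u$ is Lipschitz, so $\|\dot\varphi-\dot\varphi'\|_0\le C\|\varphi-\varphi'\|_0+\|w\|_0$. Gronwall's inequality gives the second claim.
\end{proof}

\section{Lagrangian formulation}\label{sec_lagr}

\subsection{The exponential map}

In this subsection $M$ is $\R^n$ or compact. For $v,v+h\in\Bb$ put
\[
 \varphi_v=\exp(v)=\varphi(1;v),\qquad\psi_v=\dot\varphi(1;v)=E(v)\circ\varphi_v,\qquad\theta_{v,h}=\varphi_{v+h}\circ\varphi_v^{-1}.
\]
For any $h\in H^s_\sigma$ define the vector field
\[
 J_vh=\big(d_v\exp(h)\big)\circ\varphi_v^{-1}.
\]
For fixed $h$ it depends continuously on $v$ in $H^s$. The choice of $\Bb$ and Lemma \ref{lemma_L2} give
\begin{equation}\label{Jbounds}
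 \|\theta_{v,h}-\id\|_s\le C\|h\|_s,\qquad\|J_vh\|_s\le C\|h\|_s,\qquad\|J_vh\|_0\le C\|h\|_0 .
\end{equation}

We will use two identities. The first follows from the definitions: with $z=E(v)$,
\begin{equation}\label{id1}
 \big(E(v+h)-E(v)\big)\circ\theta_{v,h}=(\psi_{v+h}-\psi_v)\circ\varphi_v^{-1}-(z\circ\theta_{v,h}-z).
\end{equation}
The second follows from $\partial_\tau\theta_{v,\tau h}=(J_{v+\tau h}h)\circ\theta_{v,\tau h}$: for $f\in C^1$,
\begin{equation}\label{id2}
 f\circ\theta_{v,h}-f=\int_0^1\big(df\cdot J_{v+\tau h}h\big)\circ\theta_{v,\tau h}\,d\tau .
\end{equation}

\begin{Lemma}\label{lemma_reduce}
Let $v,v+h\in\Bb$, $\|h\|_s\le\delta$, $\theta=\theta_{v,h}$, $z=E(v)$ and $r=s-\alpha$ with $0\le\alpha\le1$.
\begin{itemize}
\item[(i)] $c\|z\circ\theta-z\|_r-C\delta\le\|E(v+h)-E(v)\|_r\le C\|z\circ\theta-z\|_r+C\delta$.
\item[(ii)] $\|f\circ\theta-f\|_r\le C\delta^\alpha\|f\|_s$ for $f\in H^s$. If $\alpha<1$ and $f$ is fixed, the left side is $o(\delta^\alpha)$ as $\delta\to0$, uniformly in $v$ and $h$.
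\end{itemize}
\end{Lemma}

\begin{proof}
Part (i) follows from \eqref{id1}, because $\|\psi_{v+h}-\psi_v\|_s\le C\delta$.

The operator $f\mapsto f\circ\theta-f$ has norm at most $C$ on $H^s$. By \eqref{id2}, \eqref{Jbounds} and (F1), it has norm at most $C\delta$ from $H^s$ to $H^{s-1}$ and from $H^{s+1}$ to $H^s$. Interpolation gives the first claim of (ii). For $g\in H^{s+1}$ we then have $\|f\circ\theta-f\|_r\le C\delta^\alpha\|f-g\|_s+C\delta\|g\|_{s+1}$, and the second claim follows by density.
\end{proof}

The map $E$ does obey a uniform Lipschitz bound in the limit of perturbations that are small in $L^2$.

\begin{Lemma}\label{lemma_weak}
If $v,v_k\in\Bb$ and $\|v_k-v\|_0\to0$, then
\[
 \limsup_{k\to\infty}\|E(v_k)-E(v)\|_s\le C\limsup_{k\to\infty}\|v_k-v\|_s .
\]
\end{Lemma}

\begin{proof}
Put $z=E(v)$, $h_k=v_k-v$ and $y_{k,\tau}=J_{v+\tau h_k}h_k$. By \eqref{Jbounds} and interpolation, $\sup_{0\le\tau\le1}\|y_{k,\tau}\|_{L^\infty}\to0$. Given $0<\eps\le1$, take $g\in H^{s+1}$ with $\|z-g\|_s\le\eps$. Then $\|dg\|_{L^\infty}\le C$, independently of $\eps$. Apply \eqref{id2} to $g$ and use the last inequality in (F1). This gives
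\[
 \|z\circ\theta_{v,h_k}-z\|_s\le C\eps+C\|h_k\|_s+C\|g\|_{s+1}\sup_\tau\|y_{k,\tau}\|_{L^\infty}.
\]
Now use Lemma \ref{lemma_reduce}(i), let $k\to\infty$, and then let $\eps\to0$.
\end{proof}

\subsection{The composition map}

In this subsection $M=\R^n$, $s-1\le r\le s$ and $q=r-1$. Note that $0<q\le s-1$. We fix $\tilde\chi\in C_c^\infty(\R^n)$ equal to $1$ near $\supp\chi$ and write $\tilde\chi_j=\tilde\chi(\cdot-j)$. Our goal is the following estimate.

\begin{Prop}\label{prop_comp}
Let $v\in B_{R_0/2}(u_0)$, $0<\delta\le R_0/2$ and $z\in H^s_\sigma$. Put
\[
 \Theta=\sup\big\{\|z\circ\theta_{v,h}-z\|_r\;\big|\;h\in H^s_\sigma,\ \|h\|_s\le\delta\big\}.
\]
Then $\Theta\le CK_r(z,\delta)$ and $K_r(z,\delta)\le C(\Theta+\delta\|z\|_s)$.
\end{Prop}

The proof needs two lemmas. The first says that a slowly varying perturbation acts almost as a translation. It is essential that the right side involves only supremum norms of derivatives of $h$.

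\begin{Lemma}\label{lemma_boost}
Fix an integer $m\ge s+1$. For all $v\in\Bb$ and all divergence-free $h\in C_c^\infty(\R^n;\R^n)$,
\[
 \|J_vh-h\|_s\le C\|dh\|_{C^m}.
\]
\end{Lemma}

\begin{proof}
Write $\varphi=\varphi(t;v)$ and $u=u(t;v)$. Let $\eta_\tau$ be the flow of $h$, and put
\[
 \Phi_\eps(t)=\eta_{\eps t}\circ\varphi(t)\in\Ds^s_\mu .
\]
By (F2) and (F3), this is a smooth function of $(\eps,t)$ with values in $\Ds^s$. Define
\[
 D_\eps=\ddot\Phi_\eps-\Gamma(\Phi_\eps,\dot\Phi_\eps),\qquad
 F_\eps=\ddot\Phi_\eps-\big((d\eta_{\eps t})^{-\top}\circ\varphi\big)\ddot\varphi .
\]
Both are smooth in $(\eps,t)$ with values in $H^s$, and $D_0=F_0=0$. We claim that
\begin{equation}\label{defect}
 D_\eps\circ\Phi_\eps^{-1}=P\big(F_\eps\circ\Phi_\eps^{-1}\big),
\end{equation}
where $P$ is the Leray projector.

Let $w=\dot\Phi_\eps\circ\Phi_\eps^{-1}$. Differentiating $\log\det d\Phi_\eps=0$ once and twice in $t$ gives
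\[
 \dv w=0,\qquad\dv(\ddot\Phi_\eps\circ\Phi_\eps^{-1})=\tr(dw\,dw).
\]
By (F4), $D_\eps\circ\Phi_\eps^{-1}$ is therefore divergence-free. Since $\ddot\varphi=(\nabla B(u))\circ\varphi$, the chain rule gives
\[
 (F_\eps-D_\eps)\circ\Phi_\eps^{-1}=\nabla\big(B(w)-B(u)\circ\eta_{\eps t}^{-1}\big).
\]
This is the gradient of an $H^1$ function, so \eqref{defect} holds.

Let $D'$ and $F'$ be the $\eps$-derivatives at $\eps=0$. Divide \eqref{defect} by $\eps$ and let $\eps\to0$. By continuity of composition, $D'\circ\varphi^{-1}=P(F'\circ\varphi^{-1})$. Moreover $F'=\partial_t^2(t\,h\circ\varphi)+t\,(dh^\top\circ\varphi)\ddot\varphi$, that is,
\[
 F'\circ\varphi^{-1}=2\,dh\cdot u+t\,d^2h(u,u)+t\,(dh+dh^\top)\nabla B(u).
\]
Multiplication by a function is bounded on $H^s$ by a multiple of its $C^{m-1}$ norm. Hence $\|D'\|_s\le C\|dh\|_{C^m}$.

Finally let
\[
 Z(t)=\partial_\eps\big|_{\eps=0}\big(\Phi_\eps(t)-\varphi(t;v+\eps h)\big).
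\]
Both curves start at $\id$ with velocity $v+\eps h$, so $Z(0)=\dot Z(0)=0$. Also $\ddot Z=d_{(\varphi,\dot\varphi)}\Gamma(Z,\dot Z)+D'$. Gronwall's inequality yields $\|Z(1)\|_s\le C\|dh\|_{C^m}$. As $Z(1)=(h-J_vh)\circ\varphi_v$, the lemma follows.
\end{proof}

For $1\le k\le n$ choose a divergence-free $H_k\in C_c^\infty(\R^n;\R^n)$ equal to the basis vector $e_k$ on the unit ball. One can take $H_k=\partial_l(\zeta x_l)e_k-\partial_k(\zeta x_l)e_l$, with $l\ne k$ and a cutoff function $\zeta$. For $\lambda\ge1$ and $j\in\Z^n$ put
\[
 h_{j,k}(x)=H_k\big((x-j)/\lambda\big).
\]
For $v,w\in\Bb$ let $Y_j(v,w)$ be the matrix whose $k$th column is
\[
 \big(d_w\exp(h_{j,k})\big)\circ\varphi_v^{-1}=(J_wh_{j,k})\circ\theta_{v,w-v}.
\]
Put $Q_j=I+\tilde\chi_j(Y_j-I)$, so that $Q_j=Y_j$ on $\supp\chi_j$.

\begin{Lemma}\label{lemma_frame}
One can fix $\lambda$ so that $Q_j(v,w)$ is pointwise invertible for all $j\in\Z^n$ and $v,w\in\Bb$. The map $w\mapsto Q_j(v,w)^{-1}-I$ is then $C^1$ from $\Bb$ to $H^s$. This map and its differential are bounded uniformly in $j,v,w$.
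\end{Lemma}

\begin{proof}
By \eqref{Jbounds}, $\theta_{v,w-v}$ moves points by a bounded distance. So for large $\lambda$ we have $h_{j,k}\circ\theta_{v,w-v}=e_k$ on $\supp\tilde\chi_j$. The $k$th column of $Q_j-I$ is then
\[
 \tilde\chi_j\,(J_wh_{j,k}-h_{j,k})\circ\theta_{v,w-v}.
\]
Lemma \ref{lemma_boost} gives $\|Q_j-I\|_s\le C/\lambda$, with $C$ independent of $\lambda$. Fix $\lambda$ so large that the Neumann series for $Q_j^{-1}-I$ converges in the algebra $H^s$, uniformly in $j,v,w$.

The norms $\|h_{j,k}\|_s$ do not depend on $j$, and $d^2\exp$ is bounded on $\Bb$. Hence $w\mapsto Q_j-I$ is $C^1$ with uniformly bounded differential. The formula $\partial_w(Q_j^{-1})=-Q_j^{-1}(\partial_wQ_j)Q_j^{-1}$ completes the proof.
\end{proof}

From here on $\lambda$ is fixed, and constants may depend on it.

\begin{proof}[Proof of Proposition \ref{prop_comp}]
\emph{Step 1: the upper bound.} Let $g\in H^r\cap H^{r+1}_\ul$. Then $g\in C^1$, since $r+1\ge s$. By \eqref{mult} and \eqref{uld} we have $\|dg\cdot y\|_r\le C\|g\|_{r+1,\ul}\|y\|_s$. Applying \eqref{id2} to $g$ we get
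\[
 \|z\circ\theta_{v,h}-z\|_r\le C\|z-g\|_r+C\delta\|g\|_{r+1,\ul}.
\]
Hence $\Theta\le CK_r(z,\delta)$.

\emph{Step 2: reduction to $dz$.} For $\theta=\theta_{v,h}$ we have
\[
 dz\circ\theta-dz=d(z\circ\theta-z)-(dz\circ\theta)(d\theta-I).
\]
By \eqref{Jbounds}, each entry $f\in H^{s-1}$ of $dz$ therefore satisfies
\begin{equation}\label{theta1}
 \|f\circ\theta_{v,h}-f\|_q\le\Theta_1:=C(\Theta+\delta\|z\|_s)\qquad\text{whenever }\|h\|_s\le\delta .
\end{equation}
It suffices to find $g\in H^q$ with
\begin{equation}\label{goal}
 \|f-g\|_q\le\Theta_1,\qquad\delta\|dg\|_{q,\ul}\le C\Theta_1 .
\end{equation}
Indeed, $\delta\|g\|_q\le C\Theta_1$, so \eqref{uld} then gives $K_q(f,\delta)\le C\Theta_1$. Lemma \ref{lemma_N}(i) turns this into $K_r(z,\delta)\le C\Theta_1$.

\emph{Step 3: averaging.} Let $S\subset\Z^n$ be finite and nonempty, and let $p_j>0$, $j\in S$, have sum $1$. We construct $g$ with
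\begin{equation}\label{weighted}
 \|f-g\|_q\le\Theta_1,\qquad\delta^2\sum_{j\in S}p_j\|\chi_jdg\|_q^2\le C_1\Theta_1^2,
\end{equation}
where $C_1$ is independent of $S$ and $p$.

For $a=(a_j)_{j\in S}$ with $a_j\in\R^n$, let $h_a=\sum_{j,k}a_{j,k}h_{j,k}$. By \eqref{loc} there is $C_0\ge1$, independent of $S$, with $\|h_a\|_s^2\le C_0^2\sum_j|a_j|^2$. Fix a real $\kappa_0\in C_c^\infty(\R^n)$ supported in the unit ball with $\int\kappa_0^2=1$. Put
\[
 \delta_j=\frac{\delta\sqrt{p_j}}{C_0},\qquad\kappa(a)=\prod_{j\in S}\delta_j^{-n/2}\kappa_0(a_j/\delta_j).
\]
Then $\delta_j\le1$, $\int\kappa^2da=1$ and $\int|\nabla_{a_j}\kappa|^2da=C\delta_j^{-2}$. On the support of $\kappa$ we have $\|h_a\|_s\le\delta$. With $\theta_a=\theta_{v,h_a}$ define
\[
 g=\int\kappa(a)^2\,f\circ\theta_a\,da .
\]
The first inequality in \eqref{weighted} follows from \eqref{theta1}.

The Jacobian matrix of $\theta_a(x)$ with respect to $a_j$ is $Y_j(v,v+h_a)(x)$. Since $f\in H^1$, approximation by test functions shows that $a\mapsto f\circ\theta_a$ is $C^1$ with values in $L^2$, and that
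\[
 \partial_{a_j}(f\circ\theta_a)=(df\circ\theta_a)\,Y_j(v,v+h_a),\qquad d(f\circ\theta_a)=(df\circ\theta_a)\,d\theta_a .
\]
On $\supp\chi_j$ we can thus trade derivatives in $x$ for derivatives in $a_j$:
\[
 \chi_j\,d(f\circ\theta_a)=\partial_{a_j}(f\circ\theta_a-f)\,L_j(a),\qquad L_j(a):=\chi_j\,Q_j(v,v+h_a)^{-1}d\theta_a .
\]
By Lemma \ref{lemma_frame} and the choice of $\Bb$, the matrices $L_j$ and $\partial_{a_{j,k}}L_j$ are uniformly bounded in $H^{s-1}$. They are supported in $\supp\chi_j$. Integration by parts in $a_j$ gives
\[
 \chi_j\,\partial_{x_i}g=-\sum_{k=1}^n\int\tilde\chi_j\,(f\circ\theta_a-f)\;\partial_{a_{j,k}}\big(\kappa^2(L_j)_{ki}\big)\,da .
\]
Use (F1) with $\rho=q$ and $\rho'=s-1$, and then the Cauchy--Schwarz inequality:
\begin{align*}
 \|\chi_jdg\|_q&\le C\int\|\tilde\chi_j(f\circ\theta_a-f)\|_q\,|\kappa|\big(|\kappa|+|\nabla_{a_j}\kappa|\big)\,da\\
 &\le\frac{C}{\delta_j}\Big(\int\|\tilde\chi_j(f\circ\theta_a-f)\|_q^2\,\kappa^2\,da\Big)^{1/2}.
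\end{align*}
The measure $\kappa^2da$ is the same for all $j$. Multiply by $\delta_j$, square, and sum over $j\in S$. By \eqref{loc} and \eqref{theta1} we obtain the second inequality in \eqref{weighted}.

\emph{Step 4: removing the weights.} Let $\mathcal C\subseteq[0,\infty)^S$ be the set of all $X$ for which some $g\in H^q$ satisfies
\[
 \|f-g\|_q\le\Theta_1\quad\text{and}\quad\delta^2\|\chi_jdg\|_q^2\le X_j\ \text{ for all }j\in S .
\]
This set is convex, is nonempty by Step 3, and is stable under increasing coordinates. It is closed, by weak compactness of balls in $H^q$ and weak lower semicontinuity of the norm.

We claim that it contains $C_1\Theta_1^2(1,\dots,1)$. Otherwise the separation theorem gives $p\in\R^S\setminus\{0\}$ with
\[
 \inf_{X\in\mathcal C}\,p\cdot X>C_1\Theta_1^2\sum_jp_j .
\]
As coordinates can be increased, $p_j\ge0$ for all $j$. We normalize $\sum_j p_j=1$. Since $X\ge0$ on $\mathcal C$, the strict inequality persists when $p_j$ is replaced by $(1-\eps)p_j+\eps/|S|$ with $\eps>0$ small. This contradicts \eqref{weighted} and proves the claim.

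So for each finite $S$ there is $g_S$ with $\|f-g_S\|_q\le\Theta_1$ and $\delta\|\chi_jdg_S\|_q\le\sqrt{C_1}\,\Theta_1$ for all $j\in S$. Let $S$ increase to $\Z^n$. A weak limit in $H^q$ of a subsequence of the $g_S$ satisfies \eqref{goal}.
\end{proof}

\section{Applications}\label{sec_appl}

\subsection{Propagation of the $K$-functional}

Proposition \ref{prop_comp} will be applied to the final velocity $E(v)$. The following result brings us back to the initial value.

\begin{Prop}\label{prop_prop}
Let $M=\R^n$ and $s-1\le r\le s$. If $v\in\Bb$, $-E(v)\in\Bb'$ and $0<\delta\le1$, then
\[
 c\big(\delta+K_r(v,\delta)\big)\le\delta+K_r(E(v),\delta)\le C\big(\delta+K_r(v,\delta)\big).
\]
\end{Prop}

\begin{proof}
By \eqref{reverse} it suffices to prove the second inequality. Let $q=r-1$. We use the norms $N_\rho(f)=\delta\|f\|_\rho+K_\rho(f,\delta)$ of Appendix \ref{app}.

Write $(d\varphi(t;v))^{-1}=I+A(t)$. As $\det d\varphi=1$, the entries of $A$ are polynomials without constant term in the entries of $d\varphi-I$. So $A$ is a $C^1$ curve in $H^{s-1}$ with $\|A\|_{s-1}\le C$ and $A(0)=0$. From (F5) and $\partial_td\varphi=(du\circ\varphi)\,d\varphi$ we get
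\[
 \Omega(u(t))=\big((I+A)^\top\Omega(v)(I+A)\big)\circ\varphi^{-1},\qquad\dot A=-(I+A)(du\circ\varphi).
\]
Apply the three parts of Lemma \ref{lemma_N} to the first identity. This gives
\begin{equation}\label{uA}
 N_r(u(t))\le C\big(\delta+N_q(\Omega(u(t)))\big)\le C\big(\delta+N_r(v)+N_q(A(t))\big).
\end{equation}
The same lemma, applied to the second identity, gives
\[
 N_q(\dot A)\le C\big(N_q(A)+N_r(u)\big)\le C\big(\delta+N_r(v)+N_q(A)\big).
\]
For fixed $\delta$ the norm $N_q$ is equivalent to $\|\cdot\|_q$, so $A$ is a $C^1$ curve for $N_q$. Gronwall's inequality gives $N_q(A(t))\le C(\delta+N_r(v))$, with $C$ independent of $\delta$. Inserting this in \eqref{uA} at $t=1$ proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{th_modulus} and Theorem \ref{th_gateaux}}

\begin{proof}[Proof of Theorem \ref{th_modulus}]
Take $\delta_0=R_0/2$, and take $R\le R_0/2$ so small that $-E(B_R(u_0))\subseteq\Bb'$. Let $v\in B_R(u_0)$ and $z=E(v)$. Lemma \ref{lemma_reduce}(i) and Proposition \ref{prop_comp} give
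\[
 \omega_r(v,\delta)\le C\big(\delta+K_r(z,\delta)\big),\qquad K_r(z,\delta)\le C\big(\delta+\omega_r(v,\delta)\big).
\]
Fix $h_0\in H^s_\sigma$ with $\|h_0\|_s=1$. By Lemma \ref{lemma_L2},
\[
 \omega_r(v,\delta)\ge\|E(v+\delta h_0)-E(v)\|_0\ge c\delta .
\]
Thus $\omega_r(v,\delta)$ is comparable to $\delta+K_r(z,\delta)$. Proposition \ref{prop_prop} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_gateaux}]
We take $u_0=v$ and put $z=E(v)$. For $f\in H^r$, we have $K_r(f,\delta)=O(\delta)$ if and only if $f\in H^{r+1}_\ul$. For one direction take $g=f$. For the other, almost minimizers $g_\delta$ tend to $f$ in $H^r$ and are bounded in $H^{r+1}_\ul$, so weak lower semicontinuity applies to each $\chi_jg_\delta$. By Theorem \ref{th_modulus}, (a) and (b) are therefore equivalent. By Proposition \ref{prop_prop}, both are equivalent to $z\in H^{r+1}_\ul$.

By \eqref{id2} and the continuity of composition,
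\begin{equation}\label{quot}
 \eps^{-1}(z\circ\theta_{v,\eps h}-z)\to dz\cdot J_vh\quad\text{in }H^{s-1}\text{ as }\eps\to0 .
\end{equation}
If $z\in H^{r+1}_\ul$, then $y\mapsto dz\cdot y$ is bounded from $H^s$ to $H^r$ by \eqref{mult}, so the convergence holds in $H^r$. As $\theta_{v,\eps h}^{-1}\to\id$, identity \eqref{id1} gives
\[
 \eps^{-1}\big(E(v+\eps h)-E(v)\big)\to\big(d_v\psi(h)\big)\circ\varphi_v^{-1}-dz\cdot J_vh\quad\text{in }H^r .
\]
The limit is bounded and linear in $h$. Thus (a) implies (c), and (c) clearly implies (d).

Assume (d). By Lemma \ref{lemma_reduce}(i), the quotients in \eqref{quot} are bounded in $H^r$ along a sequence $\eps\to0$. Hence $dz\cdot J_vh\in H^r$ for every $h\in H^s_\sigma$. The closed graph theorem gives $\|dz\cdot J_vh\|_r\le C\|h\|_s$. Taking $h=h_{j,k}$ we see that $dz\,Y_j(v,v)$ is bounded in $H^r$, uniformly in $j$. By Lemma \ref{lemma_frame}, so is
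\[
 \chi_jdz=\chi_j\,dz\,Y_j(v,v)\,Q_j(v,v)^{-1}.
\]
Thus $z\in H^{r+1}_\ul$, which gives (a).
\end{proof}

For the remaining proofs fix a nonzero divergence-free $W\in C_c^\infty(\R^n;\R^n)$ supported in the open unit ball, and put
\begin{equation}\label{bump}
 W_\eps(x)=\eps^{s-n/2}W(x/\eps),\qquad0<\eps\le1 .
\end{equation}
Then $\|W_\eps\|_s\le C$, and $\|W_\eps\|_0\to0$ as $\eps\to0$. We write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

\begin{proof}[Proof of Corollary \ref{coro_holder}]
Let $f\in H^s$ be supported in a fixed ball, and let $\zeta\in C_c^\infty$ equal $1$ on this ball. For $g\in H^s\cap H^{s+1}_\ul$ we have $f-\zeta g=\zeta(f-g)$ and $\|\zeta g\|_{s+1}\le C\|g\|_{s+1,\ul}$. So $K_s(f,\delta)$ is comparable to the $K$-functional of the pair $(H^s,H^{s+1})$, and hence to
\begin{equation}\label{fourierK}
 \Big(\int\min\{1,\delta\langle\xi\rangle\}^2\langle\xi\rangle^{2s}|\hat f(\xi)|^2d\xi\Big)^{1/2}.
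\end{equation}
Part (i) now follows from Theorem \ref{th_modulus} and $(H^s,H^{s+1})_{\beta,\infty}=B^{s+\beta}_{2,\infty}$; see \cite[Theorem 6.2.4]{BeLo}.

For $f=W_\eps$ and fixed $\delta$, the quantity \eqref{fourierK} tends to $\||\xi|^s\hat W\|_0>0$ as $\eps\to0$. Therefore
\begin{equation}\label{bumpK}
 \sup\big\{K_s(w,\delta)\;\big|\;w\in H^s_\sigma,\ \|w\|_s\le1\big\}\ge c\qquad\text{for all }\delta>0 .
\end{equation}
By Theorem \ref{th_modulus}, the set in (ii) lies in the union of the sets
\[
 \mathcal F_k=\big\{v\in H^s_\sigma\;\big|\;K_s(v,\delta)\le k\varpi(\delta)\text{ for all }0<\delta\le1/k\big\},\qquad k\ge1 .
\]
These are closed, because $K_s(\cdot,\delta)$ is a continuous seminorm. If $\mathcal F_k$ contained a ball, taking differences would bound the left side of \eqref{bumpK} by a multiple of $\varpi(\delta)$ for small $\delta$. This is impossible, so each $\mathcal F_k$ is nowhere dense.
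\end{proof}

\subsection{Proof of Theorem \ref{th_local}}\label{sec_local}

Here $M$ is $\R^n$ or compact, and $r=s-\alpha$ with $0\le\alpha<1$.

\begin{proof}[Proof of the lower bound]
\emph{Step 1: moving one particle.} Put $z_0=E(u_0)$. By scaling, $\exp(\tau u_0)=\varphi(\tau;u_0)$. Differentiating at $\tau=1$ gives $J_{u_0}u_0=z_0$. If $u_0\ne0$, then $z_0\neq0$ by conservation of energy. If $u_0=0$, the same scaling gives $J_0h=h$ for all $h$. In both cases there are $h_*\in H^s_\sigma$ with $\|h_*\|_s=1$ and an interior point $x_*$ such that
\[
 y_*:=(J_{u_0}h_*)(x_*)\ne0 .
\]
By continuity there are $R_*\le R_0/2$ and a neighborhood $O$ of $x_*$ with $|(J_vh_*)(x)-y_*|\le|y_*|/2$ for $v\in B_{2R_*}(u_0)$ and $x\in O$.

Choose coordinates centered at $x_*$ in which the volume form is $dx_1\wedge\dots\wedge dx_n$. They are obtained from any chart by replacing $x_1$ with a primitive in $x_1$ of the volume density. In these coordinates the divergence is the Euclidean one. Let $G_\eps$ be the coordinate ball of radius $\eps$ around $x_*$. Set $\eps=c_0\delta$, where $c_0>0$ is fixed so small that $G_\eps$ has diameter less than $|y_*|\delta/2$ in $\R^\ell$ for small $\delta$.

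Let $v\in B_{R_*}(u_0)$ and $x\in G_\eps$. For small $\delta$, \eqref{Jbounds} shows that $\theta_{v,\tau\delta h_*}(x)\in O$ for $0\le\tau\le1$. Identity \eqref{id2} with $f=\id$ then gives $|\theta_{v,\delta h_*}(x)-x|\ge|y_*|\delta/2$. Hence
\begin{equation}\label{disjoint}
 \theta_{v,\delta h_*}(G_\eps)\cap G_\eps=\emptyset\qquad\text{for all }v\in B_{R_*}(u_0).
\end{equation}

\emph{Step 2: a bump at the final time.} Let $0<R\le R_*$. Let $w_\delta\in H^s_\sigma$ be the vector field supported in $G_\eps$ whose components in our chart are $\gamma RW_\eps$, with $W_\eps$ as in \eqref{bump}. The number $\gamma>0$ is chosen below. We have $\|w_\delta\|_s\le C\gamma R$ and $\|w_\delta\|_0\to0$. For small $\gamma$ we have $-z_0-w_\delta\in\Bb'$, and we define
\[
 v_\delta=-E(-z_0-w_\delta).
\]
By \eqref{reverse}, $E(v_\delta)=z_0+w_\delta$ and $u_0=-E(-z_0)$. Lemma \ref{lemma_weak}, applied in $\Bb'$, gives
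\[
 \limsup_{\delta\to0}\|v_\delta-u_0\|_s\le C\gamma R .
\]
Fix $\gamma$, independent of $R$, with $C\gamma\le1/2$. Then $v_\delta$ and $v_\delta+\delta h_*$ lie in $B_R(u_0)$ for small $\delta$. Let $\theta=\theta_{v_\delta,\delta h_*}$. By Lemma \ref{lemma_reduce}(i), and by Lemma \ref{lemma_reduce}(ii) for the fixed function $z_0$,
\begin{equation}\label{lower1}
 \Lambda_\alpha(R,\delta)\ge c\|w_\delta\circ\theta-w_\delta\|_r-o(\delta^\alpha).
\end{equation}

\emph{Step 3: the size of the difference.} By \eqref{disjoint}, $w_\delta\circ\theta=0$ on $G_\eps$. Fix a smooth $n\times\ell$ matrix function $L$, compactly supported in the chart, which near $x_*$ sends each tangent vector to its components. Regard $F=L(w_\delta-w_\delta\circ\theta)$ as a function on $\R^n$. Then
\[
 \|F\|_{H^r(\R^n)}\le C\|w_\delta\circ\theta-w_\delta\|_r,\qquad F=\gamma RW_\eps\ \text{ on }G_\eps .
\]
Let $\zeta=(-\Delta)^mW$ with an integer $m\ge s$, and let $\zeta_\eps=\zeta(\cdot/\eps)$. This function is supported in $G_\eps$, and $\int W\cdot\zeta>0$. By scaling,
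\[
 \int F\cdot\zeta_\eps\,dx=\gamma R\,\eps^{s+n/2}\int W\cdot\zeta\,dx,\qquad
 \|\zeta_\eps\|_{H^{-r}(\R^n)}\le\big\||\xi|^{-r}\widehat{\zeta_\eps}\big\|_{L^2}=C\eps^{r+n/2}.
\]
By duality, $\|w_\delta\circ\theta-w_\delta\|_r\ge cR\,\eps^{s-r}$. As $\eps=c_0\delta$ and $s-r=\alpha$, inequality \eqref{lower1} gives the lower bound.
\end{proof}

\begin{proof}[Proof of the upper bound]
First let $M=\R^n$. Truncating frequencies at $\langle\xi\rangle=1/\delta$ shows that $K_r(f,\delta)\le C\delta^\alpha\|f\|_s$. Choose $g\in H^{s+1}$ with $\|u_0-g\|_s\le R$. For $v\in B_R(u_0)$ we get
\[
 K_r(v,\delta)\le CR\delta^\alpha+C\delta\|g\|_{s+1}.
\]
After decreasing $R_*$, the claim follows from Theorem \ref{th_modulus}.

Now let $M$ be compact. Take $\delta_k\to0$ and $v_k,v_k+h_k\in B_R(u_0)$ with $\|h_k\|_s\le\delta_k$, such that $\delta_k^{-\alpha}\|E(v_k+h_k)-E(v_k)\|_r$ tends to the upper limit in question. By Rellich's theorem we may assume that $v_k\to v$ in $L^2$, where $v\in H^s_\sigma$ and $\|v-u_0\|_s\le R$. Apply Lemma \ref{lemma_reduce} to the splitting $E(v_k)=E(v)+(E(v_k)-E(v))$. This gives
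\[
 \|E(v_k+h_k)-E(v_k)\|_r\le o(\delta_k^\alpha)+C\delta_k^\alpha\|E(v_k)-E(v)\|_s .
\]
By Lemma \ref{lemma_weak}, $\limsup_k\|E(v_k)-E(v)\|_s\le CR$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro_local}]
Uniform continuity near $u_0$ would give $\Lambda_0(R,\delta)\to0$ as $\delta\to0$, for small $R$. Fr\'echet differentiability at $u_0$ would give $\limsup_{\delta\to0}\Lambda_0(R,\delta)=o(R)$ as $R\to0$. A H\"older exponent larger than $\alpha$ near $u_0$ would give $\Lambda_\alpha(R,\delta)=o(\delta^\alpha)$. Each of these contradicts Theorem \ref{th_local}. H\"older continuity with exponent $\alpha$ on $\Bb$ follows from Lemma \ref{lemma_reduce}.
\end{proof}

\appendix
\section{Auxiliary lemmas}\label{app}

In this appendix $M=\R^n$. Let $\zeta\in C_c^\infty(\R^n)$, $\zeta_j=\zeta(\cdot-j)$ and $\rho\ge0$. Then
\begin{equation}\label{loc}
 \sum_j\|\zeta_jf\|_\rho^2\le C_\zeta\|f\|_\rho^2,\qquad\Big\|\sum_j\zeta_jf_j\Big\|_\rho^2\le C_\zeta\sum_j\|f_j\|_\rho^2 .
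\end{equation}
For integer $\rho$ this follows from the Leibniz rule and the bounded overlap of the supports. The general case follows by interpolation.

Writing $yf=\sum_j\tilde\chi_j(\tilde\chi_jy)(\chi_jf)$, we obtain from \eqref{loc} and (F1)
\begin{equation}\label{mult}
 \|yf\|_\rho\le C\|y\|_{\rho'}\|f\|_{\rho,\ul},\qquad\rho'>n/2,\quad0\le\rho\le\rho' .
\end{equation}
Bounded overlap also gives $\sup_j\|\zeta_jg\|_\rho\le C_\zeta\|g\|_{\rho,\ul}$. Therefore
\begin{equation}\label{uld}
 c\|g\|_{\rho+1,\ul}\le\|g\|_{\rho,\ul}+\|dg\|_{\rho,\ul}\le C\|g\|_{\rho+1,\ul}.
\end{equation}

For $0<\delta\le1$ put $N_\rho(f)=\delta\|f\|_\rho+K_\rho(f,\delta)$. This is a norm on $H^\rho$, and $\delta\|f\|_\rho\le N_\rho(f)\le2\|f\|_\rho$.

\begin{Lemma}\label{lemma_N}
Let $s-1\le r\le s$ and $q=r-1$. The following hold with constants independent of $\delta$.
\begin{itemize}
\item[(i)] $N_q(du)\le CN_r(u)$ for $u\in H^r$. If $\dv u=0$, then $N_r(u)\le C\big(\delta\|u\|_r+N_q(\Omega(u))\big)$.
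\item[(ii)] $N_q(f\circ\varphi)\le CN_q(f)$ for $f\in H^q$ and $\varphi=\varphi(t;v)^{\pm1}$, where $v\in\Bb$ and $0\le t\le1$.
\item[(iii)] $N_q(f_1f_2)\le C\big(\|f_1\|_{s-1}N_q(f_2)+\|f_2\|_{s-1}N_q(f_1)\big)$ for $f_1,f_2\in H^{s-1}$.
\end{itemize}
\end{Lemma}

\begin{proof}
Suppose that a linear operator $\mathcal L$ satisfies
\begin{equation}\label{transfer}
 \|\mathcal Lf\|_{\rho'}\le C\|f\|_\rho,\qquad\|\mathcal Lg\|_{\rho'+1,\ul}\le C\big(\|g\|_{\rho+1,\ul}+\|g\|_\rho\big).
\end{equation}
Then $N_{\rho'}(\mathcal Lf)\le2CN_\rho(f)$. To see this, use $\mathcal Lg$ in the definition of $K_{\rho'}(\mathcal Lf,\delta)$ and note that $\delta\|g\|_\rho\le\delta\|f\|_\rho+\|f-g\|_\rho$.

(i) By \eqref{uld}, the operator $d$ satisfies \eqref{transfer} with $(\rho,\rho')=(r,q)$. This is the first claim. If $\dv u=0$, then $\Delta u_i=\sum_k\partial_k\Omega_{ik}(u)$, so
\[
 u_i=(1-\Delta)^{-1}u_i-\sum_k\mathcal L_k\Omega_{ik}(u),\qquad\mathcal L_k=(1-\Delta)^{-1}\partial_k .
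\]
The first term has $H^{r+1}$ norm at most $\|u\|_r$, so its $N_r$ norm is at most $C\delta\|u\|_r$. The operator $\mathcal L_k$ has order $-1$. The commutator $[\chi_j,\mathcal L_k]$ has order $-2$, and by translation invariance its norm from $H^q$ to $H^{q+2}$ does not depend on $j$. Hence $\mathcal L_k$ satisfies \eqref{transfer} with $(\rho,\rho')=(q,r)$.

(ii) We have $\chi_j(g\circ\varphi)=((\chi_j\circ\varphi^{-1})g)\circ\varphi$ and $\|\chi_j\circ\varphi^{-1}\|_s\le C$. Since $q+1\le s$, \eqref{mult} gives $\|g\circ\varphi\|_{q+1,\ul}\le C\|g\|_{q+1,\ul}$. So \eqref{transfer} holds with $\rho=\rho'=q$.

(iii) We first show that for $f\in H^{s-1}$ and $g\in H^q\cap H^{q+1}_\ul$ there is $g'$ with
\begin{equation}\label{simult}
 \|f-g'\|_q\le C\|f-g\|_q,\qquad\|g'\|_{q+1,\ul}\le C\|g\|_{q+1,\ul},\qquad\|g'\|_{s-1}\le C\|f\|_{s-1}.
\end{equation}
If $g=0$, take $g'=0$. Otherwise let $b=\|g\|_{q+1,\ul}$ and $\eps_j=\|\chi_j(f-g)\|_q$, and let $\Pi_j$ be the Fourier projection onto $\{\xi\mid\eps_j\langle\xi\rangle\le b\}$. Splitting $\chi_jf=\chi_jg+\chi_j(f-g)$, we find
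\[
 \|\Pi_j(\chi_jf)\|_{q+1}\le2b,\qquad\|(1-\Pi_j)(\chi_jf)\|_q\le2\eps_j,\qquad\|\Pi_j(\chi_jf)\|_{s-1}\le\|\chi_jf\|_{s-1}.
\]
Put $g'=\sum_j\tilde\chi_j\Pi_j(\chi_jf)$. Then $f-g'=\sum_j\tilde\chi_j(1-\Pi_j)(\chi_jf)$, and \eqref{simult} follows from \eqref{loc} and bounded overlap.

By \eqref{simult} we can choose $g_1,g_2$ with
\[
 \|f_i-g_i\|_q+\delta\|g_i\|_{q+1,\ul}\le CN_q(f_i),\qquad\|g_i\|_{s-1}\le C\|f_i\|_{s-1}.
\]
Write $f_1f_2-g_1g_2=(f_1-g_1)f_2+g_1(f_2-g_2)$. By (F1), the $H^q$ norm of this function is bounded by the right side of (iii), and so is $\delta\|f_1f_2\|_q$. Finally, the Leibniz rule, \eqref{uld} and \eqref{mult} with $(\rho,\rho')=(q,s-1)$ give
\[
 \|g_1g_2\|_{q+1,\ul}\le C\|g_1g_2\|_{q+1}\le C\big(\|g_1\|_{s-1}\|g_2\|_{q+1,\ul}+\|g_2\|_{s-1}\|g_1\|_{q+1,\ul}\big).
\]
Using $g_1g_2$ in the definition of $K_q(f_1f_2,\delta)$ proves (iii).
\end{proof}

\end{document}
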